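\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\arr}{arr}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{Hook inequalities for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
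We prove that the hook lengths of every $d$-complete poset majorize its
anti-hook lengths, and that for connected posets the two multisets agree
exactly in the minuscule case. This extends theorems of
Morales--Pak--Panova and Pak--Petrov--Sokolov on Young diagrams and rooted
trees to shifted shapes and all of Proctor's other families. The proof is
uniform and extends to filters in products of $d$-complete posets. We
deduce coefficientwise $q$-analogues, answering a question of
Pak--Petrov--Sokolov, and sharp bounds on the cumulants of the major index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Hook length formulas have been central to enumeration since Frame, Robinson
and Thrall \cite{FRT} counted standard Young tableaux by a product over the
cells of a diagram. Similar products count shifted tableaux \cite{Thrall}
and increasing labelings of rooted trees \cite[\S5.1.4]{Knuth}. All three
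families belong to Proctor's class of \emph{$d$-complete posets}
\cite{Pro99a,Pro99b}. Each element $p$ of such a poset $P$ has a hook length
$h(p)$, and by a theorem of Peterson and Proctor \cite{Pro14,NO} the number
of linear extensions is
\begin{equation}\label{eq:hook}
 e(P)=\frac{n!}{\prod_{p\in P}h(p)},\qquad n=|P|.
\end{equation}

Hook lengths depend on the whole poset in a complicated way, so it is useful
to compare them with something simpler. The following result is the model
for ours. We write $A\trianglerighteq B$ when the multiset $A$ majorizes the
multiset $B$.

\begin{Theorem}[\cite{MPP,PPS}]\label{thm:young}
Let $\lambda$ be a Young diagram with hook lengths $h(i,j)$, and set
$h^*(i,j)=i+j-1$. Then $\{h(i,j)\}\trianglerighteq\{h^*(i,j)\}$. In
particular $\prod h(i,j)\le\prod h^*(i,j)$, with equality exactly when
$\lambda$ is a rectangle.
\end{Theorem}

The product inequality is due to Morales--Pak--Panova
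\cite[Prop.~12.1]{MPP}, and Swanson \cite{Swa} gave another proof.
Pak--Petrov--Sokolov \cite{PPS} obtained the majorization by pushing cells
along rows and columns. They also treated rooted trees and described a
common generalization to products of trees. See Table~\ref{tab:known}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\toprule
Posets & Inequality & References\\
\midrule
Young diagrams & product & \cite{MPP,Swa}\\
Young diagrams, rooted trees & majorization & \cite{PPS}\\
solid partitions, products of trees & majorization & \cite{PPS}\\
all $d$-complete posets & majorization & Theorem~\ref{thm:main}\\
products of $d$-complete posets & majorization & Theorem~\ref{thm:products}\\
\bottomrule
\end{tabular}
\medskip
\caption{Inequalities between hook lengths and anti-hook lengths.}
\label{tab:known}
\end{table}

This leaves two problems. The first is whether the inequality holds wherever
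the hook formula \eqref{eq:hook} does. It is not stated as a conjecture in
\cite{PPS}, but the method there relies on a product structure which already
fails for shifted shapes. The second, posed in \cite[\S7.3]{PPS}, is to find
$q$-analogues which hold coefficient by coefficient. We settle both. Nearly
all of the work goes into the first.

We follow Proctor's convention, so a connected $d$-complete poset has a
greatest element $\hat1$. In a Young diagram this is the cell $(1,1)$, and
in a tree it is the root.

\begin{Definition}
The \emph{anti-hook length} $h^*(p)$ is the number of elements in a
saturated chain from $p$ to $\hat1$.
\end{Definition}

\noindent The choice of chain does not matter; see
Proposition~\ref{prop:degrees}. Our first theorem allows an arbitrary
monotone perturbation, which we will need for products.

\begin{Theorem}\label{thm:main}
Let $P$ be a connected $d$-complete poset and let $g\colon P\to\mathbb R$ be
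order-preserving. Then
\[ \{h(p)+g(p):p\in P\}\ \trianglerighteq\ \{h^*(p)+g(p):p\in P\}. \]
In particular, the hook lengths majorize the anti-hook lengths, and
\begin{equation}\label{eq:product}
 \prod_{p\in P}h(p)\le\prod_{p\in P}h^*(p).
\end{equation}
\end{Theorem}

\begin{Remark}
For shifted shapes, \eqref{eq:product} can also be obtained by applying the
argument of \cite{MPP} to the skew hook formula in \cite{NO}. That argument
embeds the dual poset as a skew shape in a larger $d$-complete poset, and it
does not give majorization. To our knowledge the majorization is new even
for shifted shapes.

By \eqref{eq:hook}, inequality \eqref{eq:product} says that
$e(P)\ge n!/\prod h^*(p)$. For $d$-complete posets this sharpens the
Hammett--Pittel bound $e(P)\ge n!/\prod_p\#\{r:r\ge p\}$ from \cite{HP}.
\end{Remark}

The role of rectangles in Theorem~\ref{thm:young} is played in general by
the connected \emph{minuscule posets}. These are the rectangles, the shifted
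staircases, the double-tailed diamonds, and two exceptional posets with $16$
and $27$ elements \cite{Pro84}.

\begin{Theorem}\label{thm:equality}
For a connected $d$-complete poset $P$, the following are equivalent:
\begin{enumerate}[(i)]
\item the multisets $\{h(p)\}$ and $\{h^*(p)\}$ are equal;
\item $\sum\varphi(h(p))=\sum\varphi(h^*(p))$ for some strictly convex
      $\varphi\colon(0,\infty)\to\mathbb R$;
\item $P$ is minuscule.
\end{enumerate}
\end{Theorem}

Next let $\Omega$ be a filter, that is, an upward closed subset, in a
product $P_1\times\cdots\times P_m$ of connected $d$-complete posets. For
$x\in\Omega$, varying only the $l$th coordinate inside $\Omega$ gives a
filter of $P_l$, which is again $d$-complete. Let $h_l(x)$ and $h_l^*(x)$ be
the hook length and anti-hook length of $x_l$ in this filter.

\begin{Theorem}\label{thm:products}
For all positive reals $t_1,\ldots,t_m$,
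\[ \Big\{\sum_l t_lh_l(x):x\in\Omega\Big\}\ \trianglerighteq\
   \Big\{\sum_l t_lh^*_l(x):x\in\Omega\Big\}. \]
\end{Theorem}

\noindent Taking chains or trees as factors recovers the inequalities of
\cite{PPS} for hooks which run along the coordinate directions. Those papers'
two-dimensional and volume hooks are not covered.

The $q$-analogue follows from majorization by a short argument. Write
$[a]_q=1+q+\cdots+q^{a-1}$.

\begin{Theorem}\label{thm:q}
Let $A\trianglerighteq B$ be multisets of positive integers. Then
\[ \prod_{b\in B}[b]_q-\prod_{a\in A}[a]_q \]
has nonnegative, symmetric and unimodal coefficients. This applies to the
hook and anti-hook lengths of any connected $d$-complete poset, and to every
majorization in \cite{PPS} whose entries are positive integers.
\end{Theorem}

\begin{Example}
The shifted shape $(5,4,2,1)$ has
\[ \{h\}=\{9,7,6,6,5,5,4,3,2,2,1,1\},\qquad
   \{h^*\}=\{7,6,6,5,5,5,4,4,3,3,2,1\}. \]
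Both multisets sum to $51$, and each partial sum of the first list is at
least the corresponding partial sum of the second.
\end{Example}

The proof of Theorem~\ref{thm:main} identifies $P$ with a set of roots. We
push a subset of $P$ downward by combinatorial shifting, an operation going
back to Erd\H{o}s--Ko--Rado \cite{EKR}. As in Kalai's work \cite{Kalai}, we
realize each shift in an exterior power. A sum of hook lengths then becomes
the squared length of a weight, which can be bounded. The link between
inversion sets, exterior powers and lengths of weights is due to Kostant
\cite{Kos61,Kos65}.

Sections~\ref{sec:maj} and \ref{sec:comb} collect background on majorization
and on $d$-complete posets. In Section~\ref{sec:graph} we express $h$ and
$h^*$ as degrees in a directed graph. Theorems~\ref{thm:main} and
\ref{thm:products} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:equality} in Section~\ref{sec:equality}.
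Section~\ref{sec:q} treats $q$-analogues and cumulants, and
Section~\ref{sec:future} poses some further questions.

\section{Background on majorization}\label{sec:maj}

\begin{Definition}
Let $A$ and $B$ be multisets of $n$ real numbers with the same sum. Then $A$
\emph{majorizes} $B$ if, for every $k$, the sum of the $k$ smallest elements
of $A$ is at most the sum of the $k$ smallest elements of $B$.
\end{Definition}

We use the following standard facts from \cite{MOA}.

\begin{enumerate}[1.]
\item \textit{(Convexity)} If $A\trianglerighteq B$ and $\varphi$ is convex
on an interval containing $A$ and $B$, then
$\sum_A\varphi(a)\ge\sum_B\varphi(b)$. For strictly convex $\varphi$,
equality forces $A=B$.
\item \textit{(Unions)} If $A\trianglerighteq B$ and
$A'\trianglerighteq B'$, then $A\sqcup A'\trianglerighteq B\sqcup B'$.
\item \textit{(Transfers)} If $A\trianglerighteq B$ consist of integers,
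then $B$ can be reached from $A$ by finitely many steps, each replacing two
entries $a+1,\,b-1$ with $a\ge b$ by $a,\,b$.
\end{enumerate}

\section{Combinatorial and algebraic background}\label{sec:comb}

\subsection{Background on $d$-complete posets}

For $k\ge3$, the \emph{double-tailed diamond} $d_k$ consists of two
incomparable elements, called its \emph{sides}, with a chain of $k-2$
elements above both and another below both. A \emph{$d_k$-interval} is an
interval isomorphic to $d_k$. A \emph{$d_k^-$-set} is a convex subset
isomorphic to $d_k$ with its top removed.

\begin{Definition}
A finite poset is \emph{$d$-complete} if the following hold for all $k\ge3$.
\begin{enumerate}[(i)]
\item Every $d_k^-$-set extends to a $d_k$-interval by adding an element
      which covers its maximal elements.
\item The top of a $d_k$-interval covers only elements of that interval.
\item No two $d_k^-$-sets differ only in their minimal elements.
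\end{enumerate}
If $p$ is the top of a $d_k$-interval with sides $x,y$ and bottom $z$, set
$h(p)=h(x)+h(y)-h(z)$. Otherwise set $h(p)=\#\{r:r\le p\}$.
\end{Definition}

We will use these axioms only through Theorem~\ref{thm:dictionary} below and
the hook formula.

\subsection{Background on roots}

Let $\Gamma$ be a finite tree, and let $\fg$ be the complex Kac--Moody
algebra with Dynkin diagram $\Gamma$. It has Cartan subalgebra $\fh$,
Chevalley generators $e_i,f_i$, simple roots $\alpha_i$, root spaces
$\fg_\beta$, and Weyl group $W$ with simple reflections $s_i$. The root
lattice carries a $W$-invariant symmetric form with $(\alpha_i,\alpha_i)=2$.
For $i\ne j$, the value $(\alpha_i,\alpha_j)$ is $-1$ if $i,j$ are adjacent
and $0$ otherwise. The \emph{height} $\hgt$ is the linear function with
$\hgt\alpha_i=1$. The facts below are in \cite[Ch.~1, 3, 5]{Kac}.

\begin{enumerate}[(K1)]
\item Every root is positive or negative. The positive root spaces span the
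subalgebra $\fn_+$ generated by the $e_i$. A \emph{real} root $\beta$,
meaning a $W$-conjugate of a simple root, has $(\beta,\beta)=2$ and
$\dim\fg_\beta=1$, and its reflection $s_\beta$ lies in $W$.
\item The operators $\ad e_i$ and $\ad f_i$ are locally nilpotent. If
$(\beta,\alpha_i)<0$ then $\ad e_i$ is injective on $\fg_\beta$, and if
$(\beta,\alpha_i)>0$ then $\ad f_i$ is injective on $\fg_\beta$.
\item If $e_i$ and $f_i$ act locally nilpotently on a module which is a sum
of weight spaces, then its set of weights is stable under $s_i$.
\item If $w=s_{i_n}\cdots s_{i_1}$ is reduced, then the set $\Phi_w$ of
positive roots sent by $w$ to negative roots consists of the $n$ distinct
real roots $\beta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$.
\item If $\Gamma$ is not of type $A$, $D$ or $E_6,E_7,E_8$, then some
positive root which is not real involves every simple root.
\end{enumerate}

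Fix a vertex $o$ of $\Gamma$, and let $J$ be the set of the other vertices.
The \emph{degree} of a vector in the root lattice is its coefficient of
$\alpha_o$. Let $Q_J^+$ be the set of nonnegative integer combinations of
the $\alpha_j$ with $j\in J$.

A \emph{listing} of a poset $P$ identifies it with $\{1,\ldots,n\}$ so that
$r>_Pp$ implies $r<p$. Thus greater elements come first. The following
dictionary is due to Proctor \cite{Pro99a,Pro99b} and Stembridge \cite{Ste}.
See \cite[\S2]{NO} for an account which includes the hook lengths.

\begin{Theorem}\label{thm:dictionary}
Let $P$ be a connected $d$-complete poset. There are a tree $\Gamma$, a
vertex $o$, and a surjective coloring $p\mapsto i_p$ of $P$ by the vertices
of $\Gamma$ with the following properties.
\begin{enumerate}[(i)]
\item For every listing, $w=s_{i_n}\cdots s_{i_1}$ is reduced. Neither $w$
      nor the root $\beta_p$ attached to an element $p$ depends on the
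      listing.
\item $P$ is the heap of this word: its order is generated by the relations
      $r>_Pp$ for $r<p$ with $i_r,i_p$ equal or adjacent. Elements forming a
      cover have adjacent colors.
\item Every root in $\Phi_w$ has degree $1$.
\item $h(p)=\hgt(-w\beta_p)$ for all $p$.
\item Every nonempty filter of $P$ is $d$-complete, and the restricted
      coloring has properties (i)--(iv) for it.
\end{enumerate}
The poset $P$ is minuscule exactly when $\Gamma$ has finite type and $\Phi_w$
consists of all roots of positive degree.
\end{Theorem}

From now on we fix such a poset $P$, its coloring, and a listing.

\section{Hook lengths as degrees in a directed graph}\label{sec:graph}

Put $u_p=s_{i_p}\cdots s_{i_1}$, so that $u_{p-1}\beta_p=\alpha_{i_p}$ and
$\Phi_{u_p}=\{\beta_1,\ldots,\beta_p\}$.

\begin{Lemma}\label{lem:down}
If $\beta\in\Phi_w$ and $\beta'$ is a root with $\beta-\beta'\in Q_J^+$,
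then $\beta'\in\Phi_w$.
\begin{proof}
The root $\beta'$ has degree $1$, so it is positive. For $j\in J$ the root
$\alpha_j$ has degree $0$, so it is not in $\Phi_w$ and $w\alpha_j$ is
positive. Hence $\hgt(w\beta')\le\hgt(w\beta)<0$.
\end{proof}
\end{Lemma}

\begin{Lemma}\label{lem:inner}
If $r<p$, then $(\beta_r,\beta_p)\in\{0,1\}$. When it equals $1$, the vector
$\beta_p-\beta_r$ is a positive real root in $Q_J^+$.
\begin{proof}
Let $c=(\beta_r,\beta_p)$ and $\gamma=s_{\beta_r}\beta_p=\beta_p-c\beta_r$.
This is a real root of degree $1-c$. If $c<0$, then $\gamma$ is positive and
$w\gamma$ is negative. So $\Phi_w$ contains a root of degree at least $2$,
which is impossible.

Suppose $c\ge1$. The root $u_{r-1}\gamma=u_r\beta_p$ is positive since
$p>r$. Therefore, if $\gamma$ is negative, then $-\gamma=\beta_t$ for some
$t<r$, and comparing degrees gives $c=2$. In particular $\gamma$ is positive
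when $c=1$.

Finally, suppose some pair has $c\ge2$, and take one with $r$ minimal. Then
$\gamma$ has negative degree and is negative. By the previous paragraph,
$c=2$ and $\beta_t=2\beta_r-\beta_p$ for some $t<r$. But then
$(\beta_t,\beta_r)=2$, contrary to minimality.
\end{proof}
\end{Lemma}

\begin{Definition}
Draw an \emph{arrow} $r\to p$ when $r<p$ and $(\beta_r,\beta_p)=1$.
\end{Definition}

By Lemma~\ref{lem:inner}, arrows point toward the root of greater height, so
they do not depend on the listing. We will often use one more observation.
If $\beta$ and $\beta+\alpha_j$ both lie in $\Phi_w$, then comparing their
squared lengths gives
\begin{equation}\label{eq:step}
 (\beta,\alpha_j)=-1,\qquad(\beta+\alpha_j,\alpha_j)=1,\qquad
 (\beta,\beta+\alpha_j)=1.
\end{equation}

\begin{Lemma}\label{lem:between}
If $r\to p$ and $\beta_p-\beta_r$ is not a simple root, then $r\to t\to p$
for some $t$.
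\begin{proof}
Let $\gamma=\beta_p-\beta_r$. Since $(\gamma,\gamma)>0$, some $\alpha_j$
occurring in $\gamma$ satisfies $(\gamma,\alpha_j)\ge1$. Note that $j\in J$
and that $\gamma-\alpha_j$ is a nonzero element of $Q_J^+$.

Suppose $(\beta_p,\alpha_j)\ge1$. By (K2) and Lemma~\ref{lem:down},
$\beta_p-\alpha_j=\beta_t$ for some $t\ne r$. By \eqref{eq:step},
$(\beta_t,\beta_p)=1$ and $(\beta_p,\alpha_j)=1$. Hence
$(\beta_r,\alpha_j)\le0$ and
$(\beta_t,\beta_r)=1-(\alpha_j,\beta_r)\ge1$. Lemma~\ref{lem:inner} shows
that this value is $1$.

Suppose instead $(\beta_p,\alpha_j)\le0$, so that $(\beta_r,\alpha_j)\le-1$.
By (K2) and Lemma~\ref{lem:down}, $\beta_r+\alpha_j=\beta_t$ for some
$t\ne p$. By \eqref{eq:step}, $(\beta_r,\beta_t)=1$ and
$(\beta_r,\alpha_j)=-1$. Hence $(\beta_p,\alpha_j)=0$ and
$(\beta_t,\beta_p)=1$.

In both cases $\hgt\beta_r<\hgt\beta_t<\hgt\beta_p$, which gives the
directions of the arrows.
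\end{proof}
\end{Lemma}

Parts (a) and (b) below are close to Stembridge's description of the heap in
terms of roots \cite{Ste}. We include the proofs.

\begin{Proposition}\label{prop:degrees}
The following hold.
\begin{enumerate}[(a)]
\item If $r\to p$, then $r>_Pp$.
\item If $r$ covers $p$, then $r\to p$ and $\beta_p-\beta_r=\alpha_j$ for
      some $j\in J$. Consequently $h^*(p)$ is well defined and equals
      $\hgt\beta_p$.
\item $h^*(p)=1+\#\{r:r\to p\}$ and $h(p)=1+\#\{r:p\to r\}$.
\item The hook length of $p$ in a filter $F\ni p$ is
      $1+\#\{r\in F:p\to r\}$.
\end{enumerate}
\begin{proof}
For (a), the element $r$ precedes $p$ in every listing, so $r>_Pp$.

For (b), choose a listing in which $p$ comes immediately after $r$. To get
one, list the elements above $p$ other than $r$, then $r$, then $p$, then
the rest. The colors $i_r,i_p$ are adjacent, so
$(\beta_r,\beta_p)=(\alpha_{i_r},s_{i_r}\alpha_{i_p})=1$. No index lies
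between $r$ and $p$, so $\beta_p-\beta_r$ is simple by
Lemma~\ref{lem:between}. The root attached to $\hat1$ is $\alpha_o$, and the
height increases by $1$ along each cover going down.

For (c), we have $\hgt(s_ix)=\hgt x-(x,\alpha_i)$. Induction on $t$ gives
\[ \hgt(u_tx)=\hgt x-\sum_{r\le t}(x,\beta_r). \]
Take $x=\beta_p$. The choices $t=p-1$ and $t=n$ yield
\[ \hgt\beta_p=1+\sum_{r<p}(\beta_r,\beta_p),\qquad
   \hgt(-w\beta_p)=1+\sum_{r>p}(\beta_r,\beta_p). \]
Now use Lemma~\ref{lem:inner}, part (b), and
Theorem~\ref{thm:dictionary}(iv).

For (d), list $F$ first and apply (c) to $F$, using
Theorem~\ref{thm:dictionary}(v).
\end{proof}
\end{Proposition}

For $X\subseteq P$, let $\mu_X=\sum_{p\in X}\beta_p$, and let $\arr(X)$ be
the number of arrows with both ends in $X$.

\begin{Corollary}\label{cor:norm}
For every $X\subseteq P$,
\[ \tfrac12(\mu_X,\mu_X)\ \le\ \hgt\mu_X\ =\ \sum_{p\in X}h^*(p). \]
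If $Y$ is an order ideal of $P$, then
$\frac12(\mu_Y,\mu_Y)=\sum_{p\in Y}h(p)$. Moreover
$\sum_{p\in P}h(p)=\sum_{p\in P}h^*(p)$.
\begin{proof}
By Lemma~\ref{lem:inner}, $\frac12(\mu_X,\mu_X)=|X|+\arr(X)$. By
Proposition~\ref{prop:degrees}(c), $\sum_X(h^*-1)$ counts the arrows ending
in $X$, and $\sum_Y(h-1)$ counts the arrows starting in $Y$. An arrow
starting in an order ideal also ends in it, by
Proposition~\ref{prop:degrees}(a). For the last claim, both sums equal
$n+\arr(P)$.
\end{proof}
\end{Corollary}

\begin{Example}\label{ex:small}
For the shifted shape $(3,2)$, the tree is $D_4$ with central vertex $2$,
and $o=1$. The roots are
\[ \beta_1=\alpha_1,\quad \beta_2=\beta_1+\alpha_2,\quad
   \beta_3=\beta_2+\alpha_3,\quad \beta_4=\beta_2+\alpha_4,\quad
   \beta_5=\beta_2+\alpha_3+\alpha_4. \]
There are arrows from $1$ to $2,3,4,5$, from $2$ to $3,4$, and from each of
$3,4$ to $5$. Hence $h=(5,3,2,2,1)$ and $h^*=(1,2,3,3,4)$.
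\end{Example}

\section{Majorization for hook lengths on $d$-complete posets}\label{sec:main}

The main result of this section is Theorem~\ref{thm:shift}, which compares
the anti-hook lengths on an arbitrary subset with the hook lengths on an
order ideal of the same size.

\begin{Definition}
Let $j\in J$. Call $(t,t')$ a \emph{$j$-pair} if
$\beta_{t'}=\beta_t+\alpha_j$. The \emph{shift} $S_jX$ of $X\subseteq P$ is
obtained by replacing $t$ with $t'$ for every $j$-pair with $t\in X$ and
$t'\notin X$.
\end{Definition}

By \eqref{eq:step}, distinct $j$-pairs are disjoint, and each $j$-pair is an
arrow. So a shift preserves cardinality and moves elements downward in $P$.
If $X$ is not an order ideal, then some element of $X$ covers an element
outside $X$. By Proposition~\ref{prop:degrees}(b), some shift then changes
$X$, and it increases $\hgt\mu_X$. Thus \emph{every subset can be shifted to
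an order ideal}.

\begin{Theorem}\label{thm:shift}
If an order ideal $Y$ is obtained from $X\subseteq P$ by a sequence of
shifts, then
\[ \sum_{p\in Y}h(p)\le\sum_{p\in X}h^*(p). \]
\end{Theorem}

\begin{Example}
In Example~\ref{ex:small}, the shifts $S_3,S_4,S_2,S_3$ give
\[ \{1,2\}\mapsto\{1,3\}\mapsto\{1,5\}\mapsto\{2,5\}\mapsto\{3,5\}, \]
and both sides of the inequality equal $3$. The numbers of arrows in these
five sets are $1,1,1,0,1$. So $(\mu_X,\mu_X)$ need not decrease under a
shift, and we need an invariant of the whole sequence.
\end{Example}

That invariant is a module. Let $\fl$ be the subalgebra generated by $\fh$
and the $e_j,f_j$ with $j\in J$. Call an $\fl$-module \emph{integrable} if it
is a sum of weight spaces and these $e_j,f_j$ act locally nilpotently. The
next lemma is standard; compare \cite[Prop.~11.4]{Kac}.

\begin{Lemma}\label{lem:lowest}
Let $M$ be an integrable $\fl$-module generated by a nonzero vector of weight
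$\nu$ in the root lattice, and suppose that every $f_j$ with $j\in J$ kills
this vector. Then $(\mu,\mu)\le(\nu,\nu)$ for every weight $\mu$ of $M$.
\begin{proof}
The module is spanned by monomials in the $e_j$ applied to the generator, so
its weights lie in $\nu+Q_J^+$. By (K3) they are permuted by the $s_j$ with
$j\in J$. In particular $(\nu,\alpha_j)\le0$ for $j\in J$. Replace $\mu$ by
an element of least height in its orbit under these reflections. This
preserves $(\mu,\mu)$ and ensures that $(\mu,\alpha_j)\le0$ for $j\in J$.
Since $\mu-\nu\in Q_J^+$,
\[ (\mu,\mu)-(\nu,\nu)=(\mu-\nu,\mu+\nu)\le0. \qedhere \]
\end{proof}
\end{Lemma}

Let $\fg_1$ be the sum of the root spaces of degree $1$. It is an integrable
$\fl$-module, and so is each exterior power $\bigwedge^k\fg_1$. Write
\[ \fg_1=\fa\oplus\fm, \]
where $\fa$ is the sum of the root spaces for $\Phi_w$, and $\fm$ is the sum
of the remaining root spaces of degree $1$. By Lemma~\ref{lem:down}, for all
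$j\in J$,
\begin{equation}\label{eq:stable}
 [f_j,\fa]\subseteq\fa,\qquad[e_j,\fm]\subseteq\fm.
\end{equation}
Choose a nonzero $x_p\in\fg_{\beta_p}$ for each $p$. For a $k$-subset $Z$ of
$P$, let $x_Z$ be the wedge product of the $x_p$ with $p\in Z$, in increasing
order. It has weight $\mu_Z$, and these vectors form a basis of
$\bigwedge^k\fa$.

For an integer $b$, let $V(k,b)$ be the $\fl$-submodule of $\bigwedge^k\fg_1$
generated by all $x_Z$ with $|Z|=k$ and $\hgt\mu_Z\le b$.

\begin{Lemma}\label{lem:weights}
Every weight $\mu$ of $V(k,b)$ satisfies $\frac12(\mu,\mu)\le b$.
\begin{proof}
List the $k$-subsets with $\hgt\mu_Z\le b$ as $Z_1,\ldots,Z_N$, in weakly
increasing order of $\hgt\mu_Z$. Let $V_l$ be the submodule generated by
$x_{Z_1},\ldots,x_{Z_l}$, with $V_0=0$. By \eqref{eq:stable}, $f_jx_{Z_l}$
is a combination of vectors $x_Z$ with $\hgt\mu_Z=\hgt\mu_{Z_l}-1$. Hence
$f_jx_{Z_l}\in V_{l-1}$ for all $j\in J$.

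So each quotient $V_l/V_{l-1}$ is either zero or satisfies the hypothesis of
Lemma~\ref{lem:lowest} with $\nu=\mu_{Z_l}$. The weight $\mu$ occurs in one
of these quotients. For that $l$, Corollary~\ref{cor:norm} gives
\[ \tfrac12(\mu,\mu)\le\tfrac12(\mu_{Z_l},\mu_{Z_l})
   \le\hgt\mu_{Z_l}\le b. \qedhere \]
\end{proof}
\end{Lemma}

Let $\pi\colon\bigwedge^k\fg_1\to\bigwedge^k(\fg_1/\fm)$ be the projection.
By \eqref{eq:stable}, both $\fh$ and the $e_j$ with $j\in J$ act on the
target, and $\pi$ commutes with these actions. The vectors
$\bar x_Z=\pi(x_Z)$ form a basis of the target.

\begin{Lemma}\label{lem:shift}
Let $j\in J$, and suppose that $S_j$ moves exactly $m$ elements of $Z$. Then
$e_j^m\bar x_Z$ is a nonzero multiple of $\bar x_{S_jZ}$.
\begin{proof}
If $(t,t')$ is a $j$-pair, then $[e_j,x_t]$ is a nonzero multiple of $x_{t'}$
by \eqref{eq:step}, (K1) and (K2). For all other $t$ we have
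$[e_j,x_t]\in\fm$. So on $\bigwedge^k(\fg_1/\fm)$ we can write
$e_j=\sum_tE_t$, summed over the $j$-pairs $(t,t')$. Here $E_t$ is the
derivation sending $\bar x_t$ to a nonzero multiple of $\bar x_{t'}$ and
killing the other basis vectors of $\fg_1/\fm$.

The $j$-pairs are disjoint, so the $E_t$ commute, and each squares to zero.
Moreover $E_t\bar x_Z=0$ unless $t\in Z$ and $t'\notin Z$. Therefore
$e_j^m\bar x_Z=m!\,\big(\prod E_t\big)\bar x_Z$, where the product runs over
the $m$ elements which move. This is a nonzero multiple of $\bar x_{S_jZ}$.
\end{proof}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $k=|X|$, let $b=\hgt\mu_X=\sum_Xh^*$, and let $V=V(k,b)$. The space
$\pi(V)$ contains $\bar x_X$ and is stable under the $e_j$ with $j\in J$. By
Lemma~\ref{lem:shift}, it contains $\bar x_Y$. Since $\pi$ commutes with
$\fh$ and $V$ is a sum of weight spaces, $\mu_Y$ is a weight of $V$. Now
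Corollary~\ref{cor:norm} and Lemma~\ref{lem:weights} give
\[ \sum_{p\in Y}h(p)=\tfrac12(\mu_Y,\mu_Y)\le b. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two multisets have the same sum by Corollary~\ref{cor:norm}. Fix $k$, and
let $X$ be a $k$-subset on which the sum of $h^*+g$ is smallest. Shift $X$ to
an order ideal $Y$. Shifts move elements downward and $g$ is
order-preserving, so $\sum_Yg\le\sum_Xg$. Together with
Theorem~\ref{thm:shift}, this gives
\[ \sum_{p\in Y}\big(h(p)+g(p)\big)\le\sum_{p\in X}\big(h^*(p)+g(p)\big). \]
The left side is at least the sum of the $k$ smallest values of $h+g$, which
proves the majorization. For \eqref{eq:product}, take $g=0$ and apply
Convexity with $\varphi=-\log$.
\end{proof}

To pass to products we change one coordinate at a time, as is done with the
semi-hooks of \cite[\S4.2]{PPS}.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
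For $0\le l\le m$, set
\[ H^{(l)}=\sum_{i\le l}t_ih_i^*+\sum_{i>l}t_ih_i. \]
It suffices to show that the values of $H^{(l-1)}$ majorize those of
$H^{(l)}$. By the Unions property, we may restrict to a single fiber
$F\subseteq P_l$ in direction $l$. On $F$ we have $H^{(l-1)}=t_l(h_l+g)$ and
$H^{(l)}=t_l(h_l^*+g)$, where
\[ t_lg=\sum_{i<l}t_ih_i^*+\sum_{i>l}t_ih_i. \]
For $i\ne l$, the function $h_i^*$ is constant on $F$. Since $\Omega$ is a
filter, increasing $x_l$ can only enlarge the fiber through $x$ in direction
$i$. So $h_i$ is order-preserving on $F$ by
Proposition~\ref{prop:degrees}(d). Thus $g$ is order-preserving, and
Theorem~\ref{thm:main} applies to $F$.
\end{proof}

\begin{Remark}
The degree condition on $\Phi_w$ cannot be replaced by the weaker condition
that $\Phi_w$ contain only one simple root. In Example~\ref{ex:small}, both
$\Phi_w$ and $\Phi_{w^{-1}}$ contain only one simple root. Replacing $w$ by
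$w^{-1}$ exchanges the two multisets of heights, which are different.
\end{Remark}

\section{The case of equality}\label{sec:equality}

We first give a combinatorial meaning to the gap between the second power
sums.

\begin{Definition}
A \emph{fork} is an unordered pair of arrows $r\to p$, $r\to p'$ with
$(\beta_p,\beta_{p'})=0$. It is \emph{closed} if
$\beta_p+\beta_{p'}-\beta_r\in\Phi_w$, and \emph{open} otherwise. Let
$\omega(P)$ be the number of open forks.
\end{Definition}

For any fork, $\beta_p+\beta_{p'}-\beta_r$ is a root of degree $1$, since it
is the reflection of $\beta_{p'}$ in the real root $\beta_p-\beta_r$.

\begin{Proposition}\label{prop:forks}
We have $\sum_ph(p)^2-\sum_ph^*(p)^2=2\omega(P)$.
\begin{proof}
Since $\sum h=\sum h^*$, half of the left side equals
\[ \sum_p\binom{h(p)-1}2-\sum_p\binom{h^*(p)-1}2. \]
The first sum counts pairs of arrows with a common tail, and the second
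counts pairs with a common head. The graph is acyclic, so each triangle
contributes once to each sum. What remains is the number of forks minus the
number of \emph{joins}, meaning pairs $p\to t$, $p'\to t$ with
$(\beta_p,\beta_{p'})=0$.

Given a join, the vector $\beta_p-(\beta_t-\beta_{p'})$ is the reflection of
$\beta_p$ in the root $\beta_t-\beta_{p'}\in Q_J^+$. By
Lemma~\ref{lem:down}, it equals $\beta_r$ for some $r$. It has inner product
$1$ with both $\beta_p$ and $\beta_{p'}$, and smaller height than either. So
$r\to p$, $r\to p'$ is a closed fork. Conversely, a closed fork determines a
join by $\beta_t=\beta_p+\beta_{p'}-\beta_r$. These maps are mutually
inverse, so the difference counts the open forks.
\end{proof}
\end{Proposition}

\begin{Lemma}\label{lem:invariant}
If $\omega(P)=0$, then $s_j\Phi_w=\Phi_w$ for all $j\in J$.
\begin{proof}
The color $j$ is used, so the first $p$ with $i_p=j$ has $\alpha_j$
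occurring in $\beta_p$. Follow a saturated chain from $\hat1$ down to $p$. By
Proposition~\ref{prop:degrees}(b), we find $\beta'\in\Phi_w$ with
$\beta'+\alpha_j\in\Phi_w$.

Let $\beta\in\Phi_w$. If $(\beta,\alpha_j)\ge0$, then $s_j\beta\in\Phi_w$ by
Lemma~\ref{lem:down}. Also $s_j\beta'=\beta'+\alpha_j\in\Phi_w$. So assume
that $(\beta,\alpha_j)<0$ and $\beta\ne\beta'$. By \eqref{eq:step},
$\beta\ne\beta'+\alpha_j$. The numbers $(\beta,\beta')$ and
$(\beta,\beta'+\alpha_j)$ lie in $\{0,1\}$ and the second is smaller, so they
are $1$ and $0$. In particular $s_j\beta=\beta+\alpha_j$.

If $\beta'-\beta\in Q_J^+$, then Lemma~\ref{lem:down} applied to
$\beta'+\alpha_j$ shows that $\beta+\alpha_j\in\Phi_w$. Otherwise the arrows
from $\beta'$ to $\beta$ and to $\beta'+\alpha_j$ form a fork. This fork is
closed, and again $\beta+\alpha_j\in\Phi_w$.
\end{proof}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
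Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:main} and
Convexity. Taking $\varphi(x)=x^2$, Proposition~\ref{prop:forks} shows that
they are equivalent to $\omega(P)=0$. If $P$ is minuscule, then $\Phi_w$
contains every root of degree $1$, so all forks are closed.

Conversely, suppose $\omega(P)=0$. We claim that $\fa$ is an ideal of
$\fn_+$. Let $\beta\in\Phi_w$ and $j\in J$, and suppose that $\beta+\alpha_j$
is a root. Then so is $s_j(\beta+\alpha_j)=s_j\beta-\alpha_j$, and this root
lies in $\Phi_w$ by Lemmas~\ref{lem:invariant} and \ref{lem:down}. Applying
Lemma~\ref{lem:invariant} again gives $\beta+\alpha_j\in\Phi_w$. So
$[e_j,\fa]\subseteq\fa$. Next, $\alpha_o\in\Phi_w$. If $\beta+\alpha_o$ were
a root, it would be an element of $\Phi_w$ of degree $2$. So $[e_o,\fa]=0$,
and the claim follows.

The ideal $\fa$ contains $e_o$, so it contains every root space of positive
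degree. Thus $\Phi_w$ consists of all roots of positive degree. These roots
are all real, so $\Gamma$ has finite type by (K5). Hence $P$ is minuscule by
Theorem~\ref{thm:dictionary}.
\end{proof}

\section{$q$-analogues and cumulants for $\maj$ on linear extensions}\label{sec:q}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
For integers $a\ge b\ge2$, multiplying out gives
\[ [a]_q[b]_q-[a+1]_q[b-1]_q=q^{b-1}[a-b+1]_q. \]
The right side is nonnegative, unimodal, and symmetric about degree
$(a+b-2)/2$. Products of nonnegative symmetric unimodal polynomials have the
same three properties \cite{Sta89}.

By the Transfers property, we may pass from $A$ to $B$ by steps of this form.
The smallest entry never decreases, so all entries stay positive. Each step
increases the product by a nonnegative unimodal polynomial which is
symmetric about degree $\frac12\sum_{a\in A}(a-1)$. The sum of these
increments has the same properties.
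\end{proof}

Give $P$ a natural labeling, and let $\maj$ denote the major index on its
linear extensions. The $q$-analogue of \eqref{eq:hook}, from
\cite{Pro14,NO} together with \cite[\S3.15]{EC1}, is
\begin{equation}\label{eq:qhook}
 W_P(q):=\sum_{\sigma}q^{\maj(\sigma)}
 =\frac{[1]_q[2]_q\cdots[n]_q}{\prod_{p\in P}[h(p)]_q}.
\end{equation}
Multiplying the difference in Theorem~\ref{thm:q} by $W_P(q)$ refines the
bound $e(P)\prod h^*(p)\ge n!$ as follows.

\begin{Corollary}
The polynomial $W_P(q)\prod_p[h^*(p)]_q-[1]_q\cdots[n]_q$ has nonnegative
coefficients. It vanishes exactly when $P$ is minuscule.
\end{Corollary}

Let $\kappa_d$ be the $d$th cumulant of $\maj$ on a uniformly random linear
extension, and let $B_d$ be the $d$th Bernoulli number. By the formula for
the cumulants of a quotient of $q$-integers \cite[\S2.3]{BKS},
\cite[\S4.1]{HZ}, equation \eqref{eq:qhook} gives
\[ \kappa_d=\frac{B_d}{d}\Big(\sum_{j=1}^nj^d-\sum_{p\in P}h(p)^d\Big),
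   \qquad d\ge2. \]

\begin{Corollary}
For every even $d\ge2$,
\[ |\kappa_d|\le\frac{|B_d|}{d}
   \Big(\sum_{j=1}^nj^d-\sum_{p\in P}h^*(p)^d\Big), \]
with equality exactly when $P$ is minuscule. The variance is
\[ \kappa_2=\frac1{12}\Big(\sum_{j=1}^nj^2-\sum_{p\in P}h^*(p)^2\Big)
   -\frac{\omega(P)}6. \]
\begin{proof}
Proposition~\ref{prop:degrees}(c) gives $h(p)\le n-p+1$, so
$\sum j^d-\sum h(p)^d\ge0$. Now apply Theorems~\ref{thm:main} and
\ref{thm:equality} with $\varphi(x)=x^d$, and Proposition~\ref{prop:forks}.
\end{proof}
\end{Corollary}

The upper bound depends only on the rank sizes of $P$. In
Example~\ref{ex:small} there are two open forks, so
$\kappa_2=(55-39)/12-2/6=1$. This agrees with $W_P(q)=1+q^2$.

\section{Future work}\label{sec:future}

Pak--Petrov--Sokolov also compare the sizes of principal ideals and
principal filters in a Young diagram. The number of comparable pairs in $X$
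is not evidently a function of $\mu_X$, so our argument does not apply to
these statistics.

\begin{Question}
In every connected $d$-complete poset, do the numbers $\#\{r:r\le p\}$
majorize the numbers $\#\{r:r\ge p\}$?
\end{Question}

Let $N_P(m)$ be the number of order-preserving maps $P\to\{0,\ldots,m\}$.
For minuscule $P$, Proctor \cite{Pro84} showed that
$N_P(m)=\prod_p(1+m/h^*(p))$. Since $x\mapsto\log(1+m/x)$ is convex,
Theorem~\ref{thm:main} shows that the two products below are always in the
stated order.

\begin{Question}
Does every connected $d$-complete poset satisfy
\[ \prod_{p\in P}\Big(1+\frac m{h^*(p)}\Big)\le N_P(m)\le
   \prod_{p\in P}\Big(1+\frac m{h(p)}\Big)\,? \]
\end{Question}

\noindent For Example~\ref{ex:small} with $m=1$, this reads
$20/3\le7\le36/5$.

Finally, Theorem~\ref{thm:shift} concerns an explicit combinatorial
procedure, although its proof uses representation theory.

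\begin{Question}
Is there a proof of Theorem~\ref{thm:shift} directly from the $d$-complete
axioms, perhaps by jeu de taquin?
\end{Question}

\end{document}
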